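\documentclass[twoside]{article}
\usepackage{amsmath,theorem,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\g}{{\mathfrak{g}}}
\newcommand{\h}{{\mathfrak{h}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Proof}{\noindent\textsc{Proof:}\quad}
\newcommand{\Endproof}{\hfill$\square$\bigskip\par}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
{\theorembodyfont{\normalfont} \newtheorem{Rem}[Theorem]{Remark}}

\title{Liouville measure on Schubert varieties\\ and orbital theory for Kac--Moody algebras}
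\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Wiener measures in the orbital theory of Frenkel and Wendt are limits of energy-weighted Liouville measures on Schubert varieties. This gives Kirillov's character formula for all affine Lie algebras, twisted or not, on the whole domain of convergence of the characters. For Kac--Moody algebras of indefinite type the corresponding formula is false.
\end{abstract}

\section{Introduction}

Kirillov's formula \cite{Kirillov} expresses an irreducible character of a compact Lie group through the Liouville measure of a coadjoint orbit. Frenkel \cite{Frenkel} found an analogue for untwisted affine Lie algebras, in which a conditional Wiener measure takes the place of the Liouville measure. Wendt \cite[Theorem 4.9]{Wendt} extended it to the twisted algebras. In both works the measure is introduced by analogy. It is not constructed from the symplectic form, and it lives on a completion in which the orbit is a null set. Moreover its variance must be positive, so the formula requires $\delta(h)>0$, while the character converges for $\re\delta(h)>0$. Here $\delta$ is the null root.

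Later work has gone in two directions. Defosseux \cite{Defosseux} developed the probabilistic side of Frenkel's theory. In type $A_1^{(1)}$, Bougerol and Defosseux \cite{BD} related it to string parameters and to a Duistermaat--Heckman measure, using an approximation by dihedral groups. On the symplectic side, the integral over the orbit has been defined by, or formally evaluated through, a regularized fixed point formula \cite{Wendt2,JM,AS,EFP}. Finite dimensional approximations of Wiener measure by Riemannian volumes are known \cite{AD}. We know of no earlier derivation of the measures of Frenkel and Wendt from the symplectic volume.

Our purpose is to give such a derivation. The orbit of the Kac--Moody group through $\Lambda+\rho$ is a union of Schubert varieties $X_w$ of dimension $\ell(w)$, and each of them has a Liouville measure. We show that in every affine type
\begin{equation}\label{intro}
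j(h)\,\ch L(\Lambda)(h)=\lim_{\ell(w)\to\infty}\frac{\delta(h)^{\ell(w)}}{Z_w}
\int_{X_w}e^{\langle\mu,h\rangle}\frac{\omega^{\ell(w)}}{\ell(w)!}
\qquad(\re\delta(h)>0).
\end{equation}
Here $\mu$ is the moment map and $\omega$ is the Kirillov form. The explicit function $j$ and the numbers $Z_w>0$ do not depend on $\Lambda$, and $w$ may tend to infinity in any way (Theorem \ref{main}). For real $h$ the weighted Liouville measures themselves converge to the measure of Frenkel and Wendt, both on paths in the Lie algebra and on paths in the compact group (Theorems \ref{wiener} and \ref{holonomy}). In particular, the Brownian loop in a simply connected compact simple group is a limit of symplectic volumes on varieties of polynomial loops (Corollary \ref{loop}).

If we divide \eqref{intro} by the case $\Lambda=0$, we obtain a statement which makes sense for any symmetrizable Kac--Moody algebra. Theorem \ref{rate} decides when it holds. In affine type the error at a real regular dominant point has the exact order $1/\ell(w)$. In indefinite type it stays away from zero, whatever Schubert varieties are chosen. The paper is arranged as follows.

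In \S\ref{S2} we compare the integral over $X_w$ with the numerator of the Weyl--Kac formula. The difference is controlled by ratios of equivariant multiplicities of neighbouring Schubert varieties. The main point is Proposition \ref{harnack}, which says that in affine type all these ratios have the order $1/\ell(w)$.

In \S\ref{S3} we recall the orbits of a twisted loop group and the Wiener measures attached to them. We also prove an inequality which makes up for the fact that the loop group does not preserve $X_w$.

In \S\ref{S4} we pass to the limit: first on the Cartan subalgebra, then for arbitrary loops, and then for the holonomy. The character formulas are collected in \S\ref{characters}.

\section{Integration formulas for Schubert varieties}\label{S2}

\subsection{Liouville measure and divided differences}

Our references for Kac--Moody algebras and groups are \cite{Kac,Kumar}. Let $\tilde\g$ be the algebra of an indecomposable symmetrizable generalized Cartan matrix. It has Cartan subalgebra $\h$, simple roots $\alpha_i$, fundamental weights $\Lambda_i$ with sum $\rho$, and Weyl group $W$. Put $\h_+=\{h\in\h_\R:\alpha_i(h)>0\text{ for all }i\}$ and $\epsilon(w)=(-1)^{\ell(w)}$. We write $\le$ for the Bruhat order and $\lessdot$ for its covering relation. The letters $c,C$ denote positive constants which do not depend on $w$.

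Let $\mathcal G$ be the minimal Kac--Moody group, with Borel subgroup $B$, unipotent subgroups $U^\pm$ and unitary form $K$, and let $T=K\cap B$. The flag variety $X=\mathcal G/B=K/T$ embeds in $\prod_i\PP(L(\Lambda_i))$. It is the union of the Schubert varieties $X_w=\overline{BwB}/B$. For a regular dominant $\lambda\in\h_\R^*$, the map $\mu_\lambda(gT)=\Ad^*(g)\lambda$ identifies $X$ with the coadjoint orbit of $\lambda$. The Kirillov form is $\omega_\lambda=\sum_i\lambda(\alpha_i^\vee)\omega_i$, where the $\omega_i$ are the Fubini--Study forms which give area one to lines. For $H\in\tilde\g$ we set
$$F_w(\lambda,H)=\int_{X_w}e^{\langle\mu_\lambda,H\rangle}\frac{\omega_\lambda^{\ell(w)}}{\ell(w)!}.$$
Since $\mu_\lambda$ and $\omega_\lambda$ are linear in $\lambda$, this is an entire function of $\lambda\in\h^*$, and $b^{\ell(w)}F_w(\lambda,bH)=F_w(b\lambda,H)$.

Let $\partial_i=\alpha_i^{-1}(1-s_i)$, acting on functions on $\h$. Let $\partial_w=\sum_{v\le w}c_{w,v}\,v$ be the product of the $\partial_i$ along a reduced word for $w$. The rational functions $c_{w,v}$ are the equivariant multiplicities of $X_w$ \cite{KK,Rossmann}, \cite[Ch.~XI]{Kumar}. We put $c_{w,v}=0$ if $v\not\le w$. The Duistermaat--Heckman formula on a Bott--Samelson resolution reads
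\begin{equation}\label{DH}
F_w(\lambda,h)=(\partial_we^\lambda)(h)=\sum_{v\le w}c_{w,v}(h)\,e^{v\lambda(h)}\qquad(h\in\h).
\end{equation}
The relation $\partial_i^2=0$ gives
\begin{align}
F_w(\lambda,h)-F_w(\lambda,s_ih)&=\alpha_i(h)F_{s_iw}(\lambda,h),\label{left}\\
c_{w,v}+c_{w,vs_i}&=v\alpha_i\cdot c_{ws_i,v},\label{right}
\end{align}
where the right hand sides are to be read as $0$ if $s_iw<w$, respectively $ws_i<w$. Commuting $\partial_w$ with a linear function $\nu$ gives the Chevalley formula
\begin{equation}\label{chev}
(v\nu-w\nu)\,c_{w,v}=\sum_{ws_\beta\lessdot w}\langle\nu,\beta^\vee\rangle\,c_{ws_\beta,v},
\end{equation}
in which $\beta$ runs over positive real roots.

\subsection{Comparison with the Weyl--Kac numerator}

Fix $h\in\h_+$ and put $m(w)=c_{w,1}(h)$. The first part of the next lemma is well known (cf.\ \cite[\S3]{Williamson}). It allows us to define
$$r_w(v)=\frac{\epsilon(v)c_{w,v}(h)}{m(w)},\qquad
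\eta_i(w)=\begin{cases}m(ws_i)/m(w)&\text{if }ws_i>w,\\0&\text{otherwise,}\end{cases}$$
and $\eta(w)=\max_i\eta_i(w)$.

\begin{Lemma}\label{mult}
\textnormal{(i)} $\epsilon(v)c_{w,v}(h)>0$ for $v\le w$, and $m(w)=m(w^{-1})$.

\textnormal{(ii)} $0\le r_w(v)\le1$, and
$$1-r_w(s_i)=\alpha_i(h)\eta_i(w),\qquad 1-r_w(v)\le\eta(w)\,(\rho-v\rho)(h).$$

\textnormal{(iii)} If $h'\in\h$ has real part $h$, then $|c_{w,v}(h')|\le m(w)$.
\end{Lemma}
\Proof
The function $\epsilon(v)c_{v,v}$ is the reciprocal of a product of positive roots. For $v<w$ the weight $v\rho-w\rho$ is a non-empty sum of positive roots. So \eqref{chev} with $\nu=\rho$ shows, by induction on $w$, that $\epsilon(v)c_{w,v}(h)>0$ and that $|c_{w,v}(h')|\le|c_{w,v}(h)|$. The anti-involution which fixes functions and sends $v$ to $\epsilon(v)v^{-1}$ fixes each $\partial_i$. Hence $c_{w,1}=c_{w^{-1},1}$.

If $vs_i>v$, then \eqref{right} becomes
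$$r_w(v)-r_w(vs_i)=v\alpha_i(h)\,\eta_i(w)\,r_{ws_i}(v)\ \ge0 .$$
Since $r_w(1)=1$, we get $r_w\le1$ for all $w$. Summing the same identity along a reduced word, and using $\rho-vs_i\rho=\rho-v\rho+v\alpha_i$, we obtain the rest of (ii). Part (iii) now follows.
\Endproof

Write $N(\lambda,h)=\sum_{v\in W}\epsilon(v)e^{v\lambda(h)}$. For regular dominant $\lambda$, formula \eqref{DH} and the lemma give
\begin{equation}\label{compare}
\Big|\frac{F_w(\lambda,h)}{m(w)}-N(\lambda,h)\Big|\le\eta(w)\sum_{v\in W}(\rho-v\rho)(h)\,e^{v\lambda(h)}.
\end{equation}
The series converges, because the $\rho-v\rho$ are distinct sums of simple roots and $(\lambda-v\lambda)(h)\ge c\,(\rho-v\rho)(h)$. So we have to determine the size of $\eta(w)$.

\subsection{Affine type}\label{affine}

Let $\tilde\g$ be affine. We identify $\h$ with $\h^*$ by an invariant form and write $\h_\R=\R d\oplus E\oplus\R\delta$. Here $E$ is Euclidean, $\delta$ is a positive multiple of the null root, $d$ and $\delta$ are isotropic and orthogonal to $E$, and $(d,\delta)=1$. For $x\in E_\C$ put
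$$\hat x=d+x-\tfrac12x^2\delta,\qquad\text{so that}\qquad(\hat x,\hat y)=-\tfrac12(x-y)^2 .$$
Weights of level zero, and in particular roots, become affine functions $\nu(x)=(\nu,\hat x)$ on $E$. The group $W$ acts on $E$ by $\widehat{vx}=v\hat x$.

We choose $d$ so that $0$ is a special vertex of the fundamental alcove $\cA=\{x:\hat x\in\h_+\}$. Then $W=L\rtimes W_0$ is the affine Weyl group of a reduced irreducible root system $\Sigma\subset E^*$, with coroot lattice $L$ and Weyl group $W_0$. The walls are the hyperplanes on which some $\sigma\in\Sigma$ takes a given integer value. We denote by $w_0$ the longest element of $W_0$.

\begin{Prop}\label{harnack}
Let $\tilde\g$ be affine and $h\in\h_+$. Then for all $z'\lessdot z$ in $W$,
$$\frac c{\ell(z)}\le\frac{m(z)}{m(z')}\le\frac C{\ell(z)} .$$
In particular $c\le(1+\ell(w))\,\eta(w)\le C$ for all $w\in W$.
\end{Prop}
\Proof
By homogeneity we may take $h=\hat x$ with $x\in\cA$. We may also suppose that $\ell=\ell(z)$ is large. Put $b(z,v)=c_{z^{-1},v^{-1}}(h)$, so that $b(z,1)=m(z)$. For an affine function $\nu$ on $E$, formula \eqref{chev} says
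\begin{equation}\label{chev2}
\nu(vx)\,b(z,v)=\nu(zx)\,b(z,v)+\sum_{s_\beta z\lessdot z}\langle\nu,\beta^\vee\rangle\,b(s_\beta z,v).
\end{equation}
The number $\langle\nu,\beta^\vee\rangle$ depends only on the gradients of $\nu$ and $\beta$, and the latter lies in a finite set.

\smallskip
{\it Step 1: the lower bound.} Every $\beta$ in \eqref{chev2} satisfies $\beta(zx)<0<\beta(x)$, so its gradient is positive on $x-zx$. Choose a closed chamber of $W_0$ containing $x-zx$. Let the gradient of $\nu$ be the $W_0$-conjugate in this chamber of a fixed regular vector. Then all $\langle\nu,\beta^\vee\rangle\ge c$, while $\nu(x)-\nu(zx)\le C\ell$. Taking $v=1$ we find $m(z')\le C\ell\,m(z)$. By iteration,
\begin{equation}\label{iter}
m(u)\le(C\ell(z))^{\ell(z)-\ell(u)}m(z)\qquad\text{whenever }u\le z .
\end{equation}

{\it Step 2: an element covers at most $|\Sigma|$ others.} Consider the walls of one direction which separate $\cA$ from $z\cA$. Let $R_1,\dots,R_n$ be the reflections in them, numbered starting from $\cA$. If $1<i<n$, then $R_i=R_{i-1}R_{n-1}R_n$. When these three factors are applied to $z$ in turn, each of them lowers the length. So only $R_1z$ and $R_nz$ can be covered by $z$.

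\smallskip
{\it Step 3: the elements below $z$ but not below $z'$.} Let $\gamma(v)\in L$ be the dominant element of $W_0v(0)$, and let $\varpi_j$ be the fundamental weights of $\Sigma$. Write $\gamma\preceq\gamma'$ if $\varpi_j(\gamma)\le\varpi_j(\gamma')$ for all $j$. The translation $t_\gamma$ by a dominant $\gamma$ has length $2\sum_j\varpi_j(\gamma)$, and $\ell(v)-\ell(t_{\gamma(v)})$ is bounded.

The longest elements of the double cosets $W_0t_\gamma W_0$ are ordered by $\preceq$ \cite[\S2]{Lusztig}. By the lifting property this has two consequences. If $v\le z$, then $\gamma(v)\preceq\gamma(z)$. If $\gamma\preceq\gamma(z')$, then the shortest element of $W_0t_\gamma W_0$ is $\le z'$.

Fix a regular dominant $\kappa\in L$. For dominant $\gamma$, the shortest element of $W_0t_{\gamma+3\kappa}W_0$ is
$$t_{\gamma+3\kappa}w_0=t_\kappa\cdot t_\gamma\cdot t_\kappa\cdot(t_\kappa w_0),$$
and the lengths of the four factors add. Since $t_\kappa\ge w_0$, this element lies above all of $W_0t_\gamma W_0$. Thus $\gamma(v)+3\kappa\preceq\gamma(z')$ implies $v\le z'$. Moreover $\gamma(z)-\gamma(z')$ is bounded, being $\succeq0$ with bounded $\sum_j\varpi_j$. Hence there is an integer $M$, independent of $z$ and $z'$, such that
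\begin{equation}\label{shell}
v\le z,\ v\not\le z'\quad\Longrightarrow\quad 0\le\varpi_j(\gamma(z)-\gamma(v))\le M\ \text{ for some }j .
\end{equation}

{\it Step 4: the upper bound.} Consider the following polynomial on $E$, whose degree $n$ does not depend on $z$:
$$p(\xi)=\prod_j\ \prod_{y,y'\in W_0}\ \prod_{i=0}^M\Big(\varpi_j\big(y^{-1}(\xi-y'x)\big)-\varpi_j(\gamma(z))+i\Big).$$
Any $v$ has the form $t_{y\gamma(v)}y'$ with $y,y'\in W_0$. So \eqref{shell} shows that $p(vx)=0$ if $v\le z$ and $v\not\le z'$. Since $\Sigma$ is irreducible, we have $\varpi_j(\gamma)\ge c|\gamma|$ for all dominant $\gamma$ and all $j$. Therefore $|p(x)|\ge c\,\ell^n$.

Each factor of $p$ has bounded gradient and is $O(\ell)$ at the points $ux$ with $u\le z$. Apply \eqref{chev2} to the factors one after another. By Step 2 we obtain, for all $v$,
$$p(vx)\,b(z,v)=\sum_{u\le z}a_u\,b(u,v),\qquad|a_u|\le C\ell^{\,n-\ell+\ell(u)},$$
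where the $a_u$ do not depend on $v$ and only a bounded number of them are non-zero.

Suppose that $a_u\ne0$ for some $u\not\le z'$, and take $u$ maximal with this property. Setting $v=u$ gives $0=a_ub(u,u)$, which is impossible. So only elements $u\le z'$ occur. Now set $v=1$ and apply \eqref{iter} to $z'$. This yields $c\,\ell^nm(z)\le C\ell^{\,n-1}m(z')$, as required.

The last assertion follows because every $w$ satisfies $ws_i>w$ for some $i$.
\Endproof

\subsection{Indefinite type}

\begin{Prop}\label{indef}
If $\tilde\g$ is of indefinite type and $h\in\h_+$, then $\eta(w)\ge c$ for all $w\in W$.
\end{Prop}
\Proof
By \cite[Theorem 4.3]{Kac} there is a $u=\sum u_i\alpha_i^\vee$ with all $u_i>0$ and all $\alpha_j(u)<0$. Put $z=w^{-1}$. As $\rho-z\rho$ is a sum of simple roots, we have $z\rho(u)\ge c\,(1+(\rho-z\rho)(h))$. So for some $i$ the number $n=z\rho(\alpha_i^\vee)$ is at least $c\,(1+(\rho-z\rho)(h))$. In particular $s_iz>z$. Apply \eqref{chev} to $s_iz$, with $\nu=\rho$ and $v=1$, and keep only the term belonging to $z$. We get
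$$n\,m(z)\le\big((\rho-z\rho)(h)+n\alpha_i(h)\big)\,m(s_iz)\le Cn\,m(s_iz).$$
Finally $m(s_iz)/m(z)=\eta_i(w)$ by Lemma \ref{mult}(i).
\Endproof

\section{The orbits of a twisted loop group}\label{S3}

\subsection{Loops and holonomy}

Let $G$ be a simply connected compact simple Lie group, with an invariant scalar product on its Lie algebra $\g$. Let $\tau$ be a diagram automorphism, possibly the identity. The fixed group $G^\tau$ is connected and simple. We regard the elements of $\cH=L^2([0,1],\g)$ as twisted loops, by setting $y(t+1)=\tau y(t)$. This is the convention of \cite{Wendt}, with time rescaled by the order of $\tau$.

Every affine algebra comes from such a pair $(G,\tau)$ \cite[Ch.~7, 8]{Kac}. Its Hermitian part is identified with $\R d\oplus\cH_{\rm pol}\oplus\R\delta$, where $\cH_{\rm pol}$ consists of the loops with finite Fourier series. The space $E$ is a Cartan subalgebra of $\g^\tau$, the group $W_0$ is the Weyl group of $G^\tau$, and $\Sigma$ is the root system called $R^1$ in \cite{Wendt}. For $x\in E$, the operator $-i(\partial_t+\operatorname{ad}x)$ acts on the root space of $\alpha$ by $\alpha(x)$. The positive roots are those of positive frequency, together with the positive roots of $\g^\tau$.

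From now on $K$ denotes the group of polynomial loops with $g(t+1)=\tau(g(t))$, and $T=\exp E$. This does not change $X=K/T$. Put $\hat y=d+y-\frac12\|y\|^2\delta$. The adjoint action \cite[Prop.~3.1]{Wendt} is then
$$\Ad(g)\hat y=\widehat{g\cdot y},\qquad g\cdot y=gyg^{-1}-g'g^{-1}.$$
Modulo $\delta$, a regular dominant weight has the form $k\hat a$ with $k>0$ and $a\in\cA$. Its orbit consists of the points $k\hat A$ with $A=g\cdot a$. For $y\in\cH$ we define
\begin{equation}\label{defI}
I_w(y)=F_w(k\hat a,\hat y)=\int_{X_w}e^{-\frac k2\|A-y\|^2}\,\frac{\omega_{k\hat a}^{\ell(w)}}{\ell(w)!}.
\end{equation}

The holonomy $z_y:[0,1]\to G$ solves $z_y'=z_yy$ with $z_y(0)=e$. It depends continuously on $y\in\cH$, and $z_{g\cdot y}=g(0)z_yg^{-1}$. Hence $g\cdot y$ and $y$ have their end points $z(1)$ in the same twisted conjugacy class. These classes are
$$\cC_x=\{ge^x\tau(g)^{-1}:g\in G\},\qquad x\in\bar\cA,$$
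by \cite[Prop.~3.8]{Wendt}.

\begin{Lemma}\label{dense}
The set $K\cdot\cA$ is dense in $\cH$.
\end{Lemma}
\Proof
The twisted loops of class $H^1$ form a Hilbert Lie group, which acts continuously on $\cH$. It is connected, since $G$ is connected and simply connected. The $\xi$ for which $\exp\R\xi$ lies in the closure of $K$ form a closed Lie subalgebra. This subalgebra contains the copies of $\mathfrak{su}(2)$ of the simple roots, which generate $\cH_{\rm pol}$. So $K$ is dense in the group. Given $y\in\cH$, write $z_y(1)=g_0e^x\tau(g_0)^{-1}$ with $x\in\bar\cA$. Then $g(t)=z_y(t)^{-1}g_0e^{tx}$ is a twisted $H^1$ loop, and $y=g\cdot x$.
\Endproof

\subsection{The heat kernel and the Wiener measure of an orbit}

Let $p_s$ be the heat kernel of $\frac12\Delta$ on $G$, with respect to normalized Haar measure. Put
\begin{gather*}
\Psi_s(a,\zeta)=\int_Gp_s\big(ge^a\tau(g)^{-1}\zeta^{-1}\big)\,dg,\qquad J(x)=\prod_{\sigma\in\Sigma_+}\sin\pi\sigma(x),\\
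\Theta_k(a,x)=N(k\hat a,\hat x)=\sum_{v\in W}\epsilon(v)e^{-\frac k2(va-x)^2}.
\end{gather*}
The function $\Psi_s$ is smooth and positive, and it depends only on the twisted class of $\zeta\in G$. In our notation, Proposition 4.4 of \cite{Wendt} (due to Frenkel for $\tau=1$) states that
\begin{equation}\label{heat}
\Theta_k(a,x)=c_k\,J(a)J(x)\,\Psi_{1/k}(a,e^x)\qquad(a,x\in E)
\end{equation}
with a constant $c_k>0$. Indeed, $\Theta_k$ is a multiple of the Dirichlet heat kernel of $\cA$, and conjugation by $J$ turns the radial part of $\Delta$ into the flat Laplacian plus a constant. Since $\Psi_s\to1$ as $s\to\infty$, it follows that
\begin{equation}\label{ground}
\lim_{k\to0}\frac{\Theta_k(a,x)}{\Theta_k(a,x_0)}=\frac{J(x)}{J(x_0)}\qquad(a,x,x_0\in\cA).
\end{equation}

Let $S$ be Brownian motion in $\g$ of variance $1/k$, starting at $0$. Replace $dS/dt$ by its averages over the dyadic intervals of length $2^{-n}$. The holonomies of these step functions converge uniformly, almost surely, to a Brownian motion $z_S$ in $G$ \cite{McKean}, called the development of $S$.

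Let $\WW_a$ be the law of $S$ conditioned on $z_S(1)\in\cC_a$. On an interval $[0,t]$ with $t<1$, it has the density $\Psi_{(1-t)/k}(a,z_S(t))/\Psi_{1/k}(a,e)$ with respect to Wiener measure. Under $\WW_a$ the paths $S$ and $z_S$ extend continuously to $t=1$, and $z_S(1)\in\cC_a$. The law of $z_S$ is the normalized conditional Wiener measure of \cite[\S4.4]{Wendt}. For smooth $y$ with compact support in $(0,1)$, the Cameron--Martin formula gives
\begin{equation}\label{CM}
\int e^{k\int(y,dS)}\,d\WW_a=e^{\frac k2\|y\|^2}\,\frac{\Psi_{1/k}(a,z_y(1))}{\Psi_{1/k}(a,e)} ,
\end{equation}
see \cite[Prop.~5.2.12]{Frenkel} and \cite[Cor.~4.7]{Wendt}. These integrals determine $\WW_a$.

\subsection{Translates of Schubert varieties}

Let $Y$ be a $B$-stable projective subvariety of dimension $n$ in $X$ or in $X\times X$. Give each factor $X$ a regular dominant weight. Let $\omega$ and $\mu$ be the sums of the corresponding forms and moment maps, and put $F_Y(H)=\int_Ye^{\langle\mu,H\rangle}\omega^n/n!$. The proof of the next result uses a familiar convexity along one-parameter subgroups (cf.\ \cite{Donaldson}).

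\begin{Prop}\label{sandwich}
Let $h\in\h_+$, and let $g\in K$ lie in $U^+uB\cap U^-vB$ with $u,v\in W$. Then
$$F_Y(u^{-1}h)\le F_Y(\Ad(g^{-1})h)\le F_Y(v^{-1}h).$$
\end{Prop}
\Proof
For an $n$-dimensional projective subvariety $V$ put $\Phi(V)=\int_Ve^{\langle\mu,h\rangle}\omega^n/n!$. The three quantities to be compared are $\Phi(uY)$, $\Phi(gY)$ and $\Phi(vY)$.

We claim that $\Phi(e^{th/2}V)$ is non-decreasing in $t$. The variety $V$ lies in a product of finite dimensional $h$-stable projective spaces, with homogeneous coordinates $v_i$, and $\omega=\sum l_i\omega_i$ with $l_i>0$. Put $\phi_t=\sum l_i\log(|e^{th/2}v_i|^2/|v_i|^2)$. The pull-back of $\omega$ by $e^{th/2}$ is $\omega_t=\omega+\frac i{2\pi}\partial\bar\partial\phi_t$. The pull-back of $\langle\mu,h\rangle$ is $\dot\phi_t$, up to a constant. By Stokes' theorem,
$$\frac d{dt}\int_Ve^{\dot\phi_t}\omega_t^n=\int_Ve^{\dot\phi_t}\Big(\ddot\phi_t\,\omega_t^n-n\,\tfrac i{2\pi}\partial\dot\phi_t\wedge\bar\partial\dot\phi_t\wedge\omega_t^{n-1}\Big).$$
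Now pull $\omega$ back to $V\times\C$ by the holomorphic map $(p,\zeta)\mapsto e^{\zeta h}p$, and put $t=\zeta+\bar\zeta$. The resulting form is semipositive. Its $(n+1)$-st power is the above bracket multiplied by $(n+1)\frac i{2\pi}d\zeta\wedge d\bar\zeta$. So the bracket is non-negative, and the claim follows.

Since $Y$ is $B$-stable, we have $gY=n_+uY=n_-vY$ with $n_\pm\in U^\pm$. The varieties $uY$ and $vY$ are stable under $e^{th/2}$. On any finite dimensional subspace of $L(\Lambda_i)$, the operator $e^{th/2}n_\pm e^{-th/2}$ tends to the identity as $t\to\mp\infty$. Hence $\Phi(e^{th/2}gY)$ tends to $\Phi(uY)$ as $t\to-\infty$, and to $\Phi(vY)$ as $t\to+\infty$.
\Endproof

\section{Orbital integrals}\label{S4}

Except in Theorem \ref{rate}, the algebra $\tilde\g$ is now affine. All limits in $w$ are taken as $\ell(w)\to\infty$.

\subsection{The limit on the Cartan subalgebra}

For $x\in\cA$ write $m_w(x)=c_{w,1}(\hat x)$. Fix $x_0\in\cA$ once and for all, and put
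$$Z_w=m_w(x_0)J(x_0).$$
For $h\in\h$ with $\delta(h)\ne0$, let $J(h)$ be the value of $J$ at the $E_\C$-component of $h/\delta(h)$.

\begin{Theorem}\label{cartan}
On the set of $(\lambda,h)\in\h^*\times\h$ with $\re\big((\lambda,\delta)\,\delta(h)\big)>0$, the quotient $N(\lambda,h)/J(h)$ is holomorphic, and
$$\frac{\delta(h)^{\ell(w)}}{Z_w}\,F_w(\lambda,h)\longrightarrow\frac{N(\lambda,h)}{J(h)}\qquad\text{locally uniformly.}$$
\end{Theorem}
\Proof
Adding a multiple of $\delta$ to $\lambda$ or to $h$ multiplies both sides by the same factor. By homogeneity it is therefore enough to show that $I_w(x)=F_w(k\hat a,\hat x)$ satisfies
\begin{equation}\label{goal}
I_w(x)/Z_w\longrightarrow\Theta_k(a,x)/J(x)
\end{equation}
locally uniformly for $\re k>0$ and $a,x\in E_\C$.

\smallskip
{\it Step 1: real parameters.} Let $k>0$ and $a,x\in\cA$. By \eqref{compare} and Proposition \ref{harnack},
\begin{equation}\label{step1}
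I_w(x)/m_w(x)\longrightarrow\Theta_k(a,x).
\end{equation}
The function $F_w(k\hat a,\cdot)$ is convex on $\h_\R$. By \eqref{left}, its value at $s_i\hat x=\hat x-\alpha_i(x)\alpha_i^\vee$ is at most its value at $\hat x$. So its derivative at $\hat x$ in the direction $\alpha_i^\vee$ is non-negative, for each $i$.

Let $\bar A$ be the mean of the $E$-component of $A$, taken with respect to the measure under the integral \eqref{defI} for $y=x$. What we have just shown says that $\bar A\in\bar\cA$. As $\nabla\log I_w(x)=k(\bar A-x)$, we conclude that
$$|\log I_w(x)-\log I_w(x_0)|\le k\,(\operatorname{diam}\cA)^2 .$$
Together with \eqref{step1} this gives
$$\limsup_w\Big|\log\frac{m_w(x)\,\Theta_k(a,x)}{m_w(x_0)\,\Theta_k(a,x_0)}\Big|\le k\,(\operatorname{diam}\cA)^2 .$$
The numbers $m_w$ do not depend on $k$. Letting $k\to0$ and using \eqref{ground}, we find $m_w(x)J(x)/Z_w\to1$. So \eqref{goal} holds pointwise for these parameters.

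\smallskip
{\it Step 2: a bound off the walls.} Let $(k,a)$ range over a compact set with $\re k>0$, and write $x=\xi+i\xi'$ with $\xi,\xi'\in E$. There is an $R>\max|k|$ such that $\sum_v|e^{-k(va-x)^2/2}|\le C(\xi)e^{R|\xi'|^2}$. If $\xi\in\cA$, then \eqref{DH}, Lemma \ref{mult}(iii) and Step 1 give, for all $w$,
\begin{equation}\label{tube}
|I_w(\xi+i\xi')|\le C(\xi)\,(1+|\xi'|)^{n(\xi)}\,e^{R|\xi'|^2}Z_w ,
\end{equation}
with $n(\xi)=0$. By Lemma \ref{mult} we have $Z_{s_iw}\le CZ_w$ if $s_iw>w$. Hence \eqref{left} shows that a bound of the form \eqref{tube} at $\xi$ implies one at $s_i\xi$. It therefore holds for every $\xi$ which lies on no wall.

\smallskip
{\it Step 3: crossing the walls.} Put $f_w(x)=e^{(R+1)x^2}I_w(x)/Z_w$. For fixed $w$, the integral defining $I_w$ shows that $e^{kx^2/2}I_w(x)$ is of exponential type. So $f_w$ is bounded whenever $\xi$ is bounded. By the three lines theorem, $\sup_{\xi'}|f_w(\xi+i\xi')|$ is a logarithmically convex function of $\xi$. By Step 2 it is bounded, uniformly in $w$, at each point off the walls. Any compact subset of $E$ lies in the convex hull of finitely many such points. Thus the holomorphic functions $I_w/Z_w$ of $(k,a,x)$ are locally uniformly bounded. Step 1 and Vitali's theorem complete the proof.
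\Endproof

\subsection{Convergence to the Wiener measure}

Fix $k>0$ and $a\in\cA$. Let $\PP_w$ be the probability measure on $X_w$ proportional to
$$e^{-\frac k2\|A\|^2}\,\omega_{k\hat a}^{\ell(w)} .$$
As in \cite[\S4.5]{Wendt}, we embed the orbit in the Banach space $C([0,1],\g)$ by sending $A$ to the path $S(t)=\int_0^tA$.

\begin{Theorem}\label{wiener}
For every $y\in\cH$ we have
$$I_w(y)/Z_w\longrightarrow c_k\,J(a)\,\Psi_{1/k}(a,z_y(1)).$$
The law of $S$ under $\PP_w$ converges weakly on $C([0,1],\g)$ to $\WW_a$.
\end{Theorem}
\Proof
Let $y=g^{-1}\cdot x$ with $g\in K$ and $x\in\cA$. Choose $u,v$ as in Proposition \ref{sandwich}, using the Bruhat and Birkhoff decompositions. Then
$$I_w(u^{-1}x)\le I_w(y)\le I_w(v^{-1}x)\le I_w(x),$$
where the last inequality comes from \eqref{left}, applied along a reduced word for $v$. The limit in \eqref{goal} is $W$-invariant in $x$. By \eqref{heat}, the first assertion follows for $y\in K\cdot\cA$.

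The same inequalities give $I_w(y)\le\max_{\bar\cA}I_w\le CZ_w$ on $K\cdot\cA$, and hence on all of $\cH$ by Lemma \ref{dense}. Since $I_w(0)/Z_w$ has a positive limit, we obtain
\begin{equation}\label{subgauss}
\int e^{k(A,y)}\,d\PP_w=e^{\frac k2\|y\|^2}\,\frac{I_w(y)}{I_w(0)}\le Ce^{\frac k2\|y\|^2}\qquad(y\in\cH).
\end{equation}
The left hand sides are convex in $y$ and uniformly bounded on balls, so they are equicontinuous. Thus the convergence extends from $K\cdot\cA$ to $\cH$.

Taking for $y$ a constant on an interval and zero elsewhere, we deduce from \eqref{subgauss} that $\int|S(t)-S(s)|^4d\PP_w\le C|t-s|^2$. By Kolmogorov's criterion the laws of $S$ are tight. The bound \eqref{subgauss} also makes each function $e^{k(A,y)}$ uniformly integrable. So every limit law satisfies \eqref{CM}, and equals $\WW_a$.
\Endproof

\subsection{Convergence of the holonomy}

The development $S\mapsto z_S$ is not continuous, so the following result is not a formal consequence of Theorem \ref{wiener}.

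\begin{Theorem}\label{holonomy}
The law of $(S,z_A)$ under $\PP_w$ converges weakly on $C([0,1],\g)\times C([0,1],G)$ to the law of $(S,z_S)$ under $\WW_a$.
\end{Theorem}

We shall compare $g\cdot a$ with the loops $g\cdot\nu$ for $\nu\in\g^\tau$. To this end we lift $\PP_w$ to a right $T$-invariant measure on $\tilde X_w=\{g\in K:gT\in X_w\}$, and introduce the $B$-stable variety
$$Y_w=\{(gT,g\zeta T):g\in\tilde X_w,\ \zeta\in G^\tau\}\subset X\times X .$$
Call a pair $(a_1,a_2)$ admissible if $a_1$, $a_2$ and $a_1+a_2$ lie in $\cA$. We can then write $k=k_1+k_2$ in such a way that both weights $\lambda_j=k_jd+ka_j$ are regular dominant. With these weights the moment map of $Y_w$ is
$$\mu=k\Ad(g)(d+\nu),\qquad\nu=a_1+\Ad(\zeta)a_2 .$$
Its loop component is $k\,g\cdot\nu$, and $(\mu,d)=-\frac k2(\|g\cdot\nu\|^2-|\nu|^2)$. Let $\QQ_w$ be the probability measure proportional to $e^{(\mu,d)}$ times the Liouville measure of $Y_w$. We lift it to a $T\times T$-invariant measure on $\tilde X_w\times G^\tau$. Put $S^\nu(t)=\int_0^tg\cdot\nu$.

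\begin{Lemma}\label{mixture}
For each admissible pair we have $F_{Y_w}(d)\le CZ_w$. If $|a_1|$ is less than the distance from $a_2$ to the walls, then the law of $S^\nu$ under $\QQ_w$ converges to a mixture of the measures $\WW_x$ with $|x-a_2|\le|a_1|$.
\end{Lemma}
\Proof
The variety $Y_w$ is resolved by the Bott--Samelson variety of a reduced word for $w$ followed by one for $w_0$. Hence on $\h$,
$$F_{Y_w}=\partial_w\big(e^{\lambda_1}\partial_{w_0}e^{\lambda_2}\big)=\int F_w\big(k(d+a_1+\xi),\,\cdot\,\big)\,\vartheta_{a_2}(d\xi).$$
Here $\vartheta_{a_2}$ is the Duistermaat--Heckman measure for $G^\tau$. It is positive, $W_0$-invariant and supported in the convex hull of $W_0a_2$, and $\int e^{k\xi}\vartheta_{a_2}(d\xi)=\partial_{w_0}e^{ka_2}$. By Theorem \ref{cartan}, locally uniformly in $x\in E$,
\begin{equation}\label{limY}
\frac{F_{Y_w}(\hat x)}{Z_w}\longrightarrow\int\frac{N(k(d+a_1+\xi),\hat x)}{J(x)}\,\vartheta_{a_2}(d\xi).
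\end{equation}
This proves the first claim.

The limit in \eqref{limY} is symmetric in $a_1$ and $a_2$, by the continuous form of the Brauer--Klimyk rule. Indeed, $N$ is a sum of alternating sums over $W_0$, and
$$\int\sum_{u\in W_0}\epsilon(u)e^{ku(a_1+\xi)}\,\vartheta_{a_2}(d\xi)=\Big(\sum_{u\in W_0}\epsilon(u)e^{kua_1}\Big)\,\partial_{w_0}e^{ka_2}.$$
This is symmetric because $\partial_{w_0}$ is $\sum\epsilon(u)u$ divided by the product of the positive roots of $\g^\tau$.

After exchanging $a_1$ and $a_2$, all points $a_2+\xi$ lie in $\cA$. By \eqref{heat}, the limit is then a positive mixture of the functions $\Psi_{1/k}(a_2+\xi,e^x)$. The proof of Theorem \ref{wiener} used only this convergence, Proposition \ref{sandwich} and the recursion \eqref{left}. The last two hold for $Y_w$ as well, so the same proof gives the second claim.
\Endproof

\begin{Lemma}\label{dominate}
For each admissible pair there are $C,\theta>0$ such that
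$$(\PP_w\otimes d\zeta)(\mathcal E)\le C\,\QQ_w(\mathcal E)^\theta$$
for all $w$ and all Borel sets $\mathcal E\subset\tilde X_w\times G^\tau$. Here $d\zeta$ is normalized Haar measure.
\end{Lemma}
\Proof
By left translation we identify the tangent spaces of $X$ with the sum of the positive root spaces. Write a vector as $\xi=\xi_0+\xi_*$, where $\xi_0$ is its constant term. For $b\in E$ and $\nu\in\g^\tau$ consider the Hermitian form
$$q_{b,\nu}(\xi)=k\big\langle-i[b,\xi_0],\xi_0\big\rangle+k\big\langle-i(\xi_*'+[\nu,\xi_*]),\xi_*\big\rangle ,$$
where $\langle\,,\rangle$ is the $L^2$ product. Up to a fixed factor, $q_{a,a}$ is the K\"ahler metric of $\omega_{k\hat a}$. Let $\cT_g$ be the tangent space of $X_w$ at a smooth point $gT$, and put
$$D_{b,\nu}(g)=e^{-\frac k2(\|g\cdot\nu\|^2-|\nu|^2)}\det\big(q_{b,\nu}|_{\cT_g}\big).$$
Let $dg$ be the volume of the $L^2$ metric on $\tilde X_w$. We normalize it so that $D_{a,a}\,dg$ is the lift of $e^{k|a|^2/2}$ times the measure in \eqref{defI} for $y=0$.

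A tangent vector of $Y_w$ is given by a $\xi\in\cT_g$ together with an arbitrary constant term in the second factor. In these coordinates the symplectic form is a direct sum. One summand belongs to $q_{a_1,\nu}$, and the other is the Kirillov form of $ka_2$ on $G^\tau/T$. So the weighted Liouville measure of $Y_w$ lifts to $c(a_2)D_{a_1,\nu}(g)\,dg\,d\zeta$, with $c(a_2)$ independent of $w$. By Lemma \ref{mixture} and Theorem \ref{wiener},
\begin{equation}\label{masses}
\iint D_{a_1,\,a_1+\Ad(\zeta)a_2}\,dg\,d\zeta\le CZ_w,\qquad\int D_{a,a}\,dg\ge cZ_w .
\end{equation}

Let $(b,\nu)$ stay in a compact subset of the convex open set where $q=q_{b,\nu}$ is positive definite. We claim that the Hessian of $\log D_{b,\nu}(g)$ in $(b,\nu)$ is bounded, uniformly in $w$ and $g$. The exponent is affine in $\nu$. Along a line, the second derivative of $\log\det(q|_{\cT_g})$ is minus the squared Hilbert--Schmidt norm of a compression of $q^{-1/2}\dot q\,q^{-1/2}$. On the loops of frequency $n$, which form a space of bounded dimension, this operator has norm $O(1/(1+n))$. Since $\sum(1+n)^{-2}<\infty$, the claim follows.

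For small $\varepsilon>0$ put $\theta=\varepsilon/(1+\varepsilon)$, $a_1'=a+\varepsilon(a-a_1)$, and
$$p=(a_1,\ a_1+\Ad(\zeta)a_2),\qquad p'=(a_1',\ a_1'-\varepsilon\Ad(\zeta)a_2).$$
Then $(a,a)=\theta p+(1-\theta)p'$. The claim gives $D_{a,a}\le C\,D_p^{\,\theta}D_{p'}^{1-\theta}$. The pair $(a_1',-\varepsilon w_0a_2)$ is admissible, so the first bound in \eqref{masses} applies to $D_{p'}$ as well as to $D_p$. H\"older's inequality now proves the lemma.
\Endproof

\begin{Lemma}\label{tight}
The laws of $g$ under the $\PP_w$ are tight on $C([0,1],G)$.
\end{Lemma}
\Proof
Fix an admissible pair and write $\EE$ for the mean under $\QQ_w$. Let $V$ be the vector field of loop rotation. It is tangent to $Y_w$, and its Hamiltonian is a fixed multiple of $(\mu,d)$. Apply Stokes' theorem on a resolution of $Y_w$ to the form $f_1e^{(\mu,d)}df_2\wedge\omega^{\dim Y_w-1}$. This is the classical KMS identity, and it yields
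\begin{equation}\label{KMS}
|\EE(f_1\,Vf_2)|\le C\,\EE\big(|df_1|\,|df_2|\big),
\end{equation}
with norms taken in the K\"ahler metric.

Put $M(t)=\Ad(g(t)\zeta)a_2$, and $f_\psi=\int_0^1(M,\psi)$ for a twisted loop $\psi$. The function $f_\psi$ depends only on the second factor of $X\times X$. There the K\"ahler norm is equivalent to the $H^{1/2}$ norm, which dominates the $L^4$ norm. Hence $|df_\psi|\le C\|\psi\|_{4/3}$. For Lipschitz $\psi$ we have $Vf_\psi=-f_{\psi'}$. So \eqref{KMS}, with $f_1=f_{\psi'}^7$ and $f_2=f_\psi$, gives
$$\EE f_{\psi'}^8\le C\,\|\psi\|_{4/3}\|\psi'\|_{4/3}\ \EE f_{\psi'}^6 .$$

Take for $\psi$ a unit vector of $\g$ times a tent function of height $1$ and width $2\varepsilon$. We find that the averages of $M$ over two adjacent intervals of length $\varepsilon$ differ by $O(\varepsilon^{1/4})$ in $L^8(\QQ_w)$. Summation over dyadic scales gives $\EE|M(t)-M(s)|^8\le C|t-s|^2$. So $M$ is tight under $\QQ_w$, and by Lemma \ref{dominate} also under $\PP_w\otimes d\zeta$.

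Take $\dim\g^\tau$ independent copies of $\zeta$. As $\g^\tau$ is simple, the corresponding vectors $\Ad(\zeta)a_2$ almost surely form a basis. Therefore the path $\Ad(g(t))|_{\g^\tau}$ is tight under $\PP_w$. The centralizer of $\g^\tau$ in $G$ is finite, because the eigenspaces of $\tau$ in $\g_\C$ are non-trivial irreducible $\g^\tau$-modules \cite[Prop.~8.3]{Kac}. So $g\mapsto\Ad(g)|_{\g^\tau}$ is a finite covering of its image, and the lemma follows.
\Endproof

\noindent\textsc{Proof of Theorem \ref{holonomy}:}\quad
By Theorem \ref{wiener} and Lemma \ref{tight} the pairs $(S,g)$ are tight. Consider a limit law, and denote its coordinates again by $(S,g)$. Then $S$ has the law $\WW_a$. Since $z_A(t)=g(0)e^{ta}g(t)^{-1}$ on each $X_w$, it suffices to show that $z_S(t)=g(0)e^{ta}g(t)^{-1}$ almost surely.

For $\nu\in\g^\tau$ put $S^\nu=S+\int_0^\cdot\Ad(g)(\nu-a)$, in agreement with the notation above. Define
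$$z_\nu=u_\nu z_S,\qquad\text{where}\quad u_\nu^{-1}u_\nu'=\Ad(z_Sg)(\nu-a),\quad u_\nu(0)=e .$$
The same relation holds between the dyadic approximations of $S^\nu$ and of $S$, with $\Ad(g)(\nu-a)$ replaced by its dyadic averages. So almost surely, for all $\nu$ at once, $z_\nu$ is the development of $S^\nu$ on $[0,1)$. Moreover $z_\nu$ depends continuously on $\nu$.

Let $\zeta$ be Haar distributed and independent of $(S,g)$. Let $\nu=a_1+\Ad(\zeta)a_2$, with $a_1$ small as in Lemma \ref{mixture}. The inequality of Lemma \ref{dominate} passes to the limit. It shows that the law of $S^\nu$ is absolutely continuous with respect to the mixture in Lemma \ref{mixture}. Hence almost surely $z_\nu(1)\in\cC_x$ for some $x$ with $|x-a_2|\le|a_1|$.

Now let $a_1\to0$ along a sequence, let $a_2$ run through a countable dense subset of $\cA$, and use the continuity in $\nu$. We find that almost surely $z_\nu(1)$ lies in the twisted class of $e^\nu$, for all $\nu$ in a neighbourhood of $0$ in $\g^\tau$.

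The path $u=z_\nu z_0^{-1}$ satisfies $u^{-1}u'=\Ad(z_0g)\nu$. Thus $t\mapsto u(t)z_0(1)$ has constant speed $|\nu|$ and joins $\cC_0$ to the class of $e^\nu$. The normal space of $\cC_0$ at $e$ is $\g^\tau$, and twisted conjugation acts by isometries. So for small $\nu$ the two classes are at distance exactly $|\nu|$. Our path is therefore a minimizing geodesic, which means that $\Ad(z_0g)\nu$ does not depend on $t$.

This holds for all small $\nu$, and the centralizer of $\g^\tau$ is finite. Hence the continuous path $z_0g$ is constant, equal to $g(0)$. It follows that $z_\nu(t)=g(0)e^{t\nu}g(t)^{-1}$ for every $\nu\in\g^\tau$. For $\nu=a$ this is the assertion.
\Endproof

For $\tau=1$, the orbit through $kd$ is the group $K/G$ of based polynomial loops, with the K\"ahler form considered by Atiyah and Pressley \cite{AP}. We can reach it as a limiting case.

\begin{Cor}\label{loop}
Give each Schubert variety of the based polynomial loop group the probability measure proportional to $e^{-\frac k2\|g^{-1}g'\|^2}$ times its Liouville measure. As the dimension tends to infinity, these measures converge weakly on $C([0,1],G)$ to the law of the Brownian loop of variance $1/k$ based at $e$.
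\end{Cor}
\Proof
The preimage in $X$ of such a variety is an $X_w$ for which $\cT_g$ contains all constant directions. So $D_{a,a}=\Pi(a)\tilde D_a$, where $\Pi$ is the product of the positive roots of $\g$. The function $\tilde D_a$ is positive for all $a\in E$ near $0$, and $\tilde D_0\,dg$ is proportional to the lift of the measure in question.

By Theorem \ref{cartan}, the holomorphic functions $Z_w^{-1}\int\tilde D_a\,dg$ converge uniformly near $a=0$. By \eqref{heat} the limit is positive there. The Hessian bound in the proof of Lemma \ref{dominate} applies to $\tilde D_a$ and gives
$$\int(\tilde D_0\tilde D_a)^{1/2}dg\ge e^{-C|a|^2}\int\tilde D_{a/2}\,dg .$$
So, as $a\to0$, the normalized measures $\tilde D_a\,dg$ approach the normalized measure $\tilde D_0\,dg$ in total variation, uniformly for large $\ell(w)$.

The path $z_A$ is within distance $|a|$ of $g(0)g^{-1}$. Brownian motion conditioned to end in $\cC_a$ converges to the Brownian loop as $a\to0$. By Theorem \ref{holonomy}, the law of $g(0)g^{-1}$ therefore converges to that of the Brownian loop. The latter is invariant under pointwise inversion.
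\Endproof

\subsection{Characters as limits of orbital integrals}\label{characters}

For a dominant integral weight $\Lambda$, the Weyl--Kac formula \cite[Ch.~10]{Kac} reads
$$N(\Lambda+\rho,h)=N(\rho,h)\ch L(\Lambda)(h).$$
In affine type it is valid for $\re\delta(h)>0$. There $j(h)=N(\rho,h)/J(h)$ is holomorphic, by Theorem \ref{cartan}. This function plays the part of Kirillov's universal factor. Combining the Weyl--Kac formula with Theorems \ref{cartan}, \ref{wiener} and \ref{holonomy}, we arrive at the following result.

\begin{Theorem}\label{main}
Let $\tilde\g$ be an affine Lie algebra, twisted or not, and let $\Lambda$ be a dominant integral weight.

\textnormal{(i)} Locally uniformly on $\{h\in\h:\re\delta(h)>0\}$,
$$j(h)\,\ch L(\Lambda)(h)=\lim_{\ell(w)\to\infty}\frac{\delta(h)^{\ell(w)}}{Z_w}\int_{X_w}e^{\langle\mu_{\Lambda+\rho},h\rangle}\,\frac{\omega_{\Lambda+\rho}^{\ell(w)}}{\ell(w)!}.$$

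\textnormal{(ii)} Let $b>0$ and $y\in\cH$, and let $z_y(1)\in\cC_x$. Then the limit also exists for $h=b\hat y$, and it equals $j(b\hat x)\ch L(\Lambda)(b\hat x)$.

\textnormal{(iii)} Let $b>0$, and write $b(\Lambda+\rho)\equiv k\hat a$ modulo $\delta$. The measures under the integral sign for $h=bd$, normalized to mass one, converge weakly to $\WW_a$. The holonomy converges jointly, to Brownian motion in $G$ conditioned to end in $\cC_a$.
\end{Theorem}

The path integral in \cite[Theorem 4.9]{Wendt} is thus, up to its normalization, the limit of the integrals in (i) at real $h$.

\medskip
Finally, let $\tilde\g$ again be any algebra as in \S\ref{S2}. Let $h\in\h_+$ satisfy $\sum_{\alpha>0}\operatorname{mult}(\alpha)e^{-\alpha(h)}<\infty$. This holds automatically in affine type, and in general it holds when all $\alpha_i(h)$ are large. The characters then converge at $h$, and $N(\rho,h)>0$. We measure the error in Kirillov's formula without any choice of normalization, by
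$$\varepsilon_w(\Lambda)=\left|\frac{F_w(\Lambda+\rho,h)}{F_w(\rho,h)\,\ch L(\Lambda)(h)}-1\right| .$$
In finite type it vanishes when $w$ is the longest element.

\begin{Theorem}\label{rate}
For $h$ as above there is a finite set $\mathcal S$ of dominant integral weights such that the following holds for all $w\ne1$.

\textnormal{(i)} If $\tilde\g$ is affine, then
$$\frac c{\ell(w)}\le\max_{\Lambda\in\mathcal S}\varepsilon_w(\Lambda)\le\sup_\Lambda\varepsilon_w(\Lambda)\le\frac C{\ell(w)} .$$

\textnormal{(ii)} If $\tilde\g$ is of indefinite type, then $\max_{\Lambda\in\mathcal S}\varepsilon_w(\Lambda)\ge c$.
\end{Theorem}
\Proof
For regular dominant integral $\lambda$ put $P(\lambda)=e^{-\lambda(h)}N(\lambda,h)$ and $Q_w(\lambda)=F_w(\lambda,h)/(m(w)N(\lambda,h))$. Then
$$\varepsilon_w(\Lambda)=|Q_w(\Lambda+\rho)/Q_w(\rho)-1| .$$
We have $0<P(\rho)\le P(\lambda)\le C$, the middle inequality because $e^{-\Lambda}\ch L(\Lambda)\ge1$ at $h$. Also $0<Q_w\le C$ by Lemma \ref{mult}. By \eqref{compare}, $|Q_w(\lambda)-1|\le C\eta(w)$ uniformly in $\lambda$. With Proposition \ref{harnack}, this proves the upper bound in (i).

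For the lower bounds put $\lambda_i=\Lambda_i+n\sum_{j\ne i}\Lambda_j$, and use the identity
$$P(\lambda)\,(Q_w(\lambda)-1)=-\sum_{v\in W}\epsilon(v)\,(1-r_w(v))\,e^{(v\lambda-\lambda)(h)} .$$
As $n\to\infty$, the exponential tends to $0$ for $\lambda=n\rho$ unless $v=1$. For $\lambda=\lambda_i$ it tends to $0$ unless $v\in\{1,s_i\}$. Lemma \ref{mult}(ii) and dominated convergence give
$$Q_w(\lambda_i)-Q_w(n\rho)\ge c\,\eta_i(w)-o(1)\,\eta(w),$$
where $o(1)$ tends to $0$ as $n\to\infty$, uniformly in $w$.

Fix a large $n$, and let $\mathcal S$ consist of $(n-1)\rho$ and the weights $\lambda_i-\rho$. Given $w$, choose $i$ with $\eta_i(w)=\eta(w)$. Since $Q_w(\rho)\le C$, we get $\max_{\mathcal S}\varepsilon_w\ge c\,\eta(w)$. Propositions \ref{harnack} and \ref{indef} complete the proof.
\Endproof

\begin{Rem}
In indefinite type, then, no sequence of Schubert varieties and no choice of normalizing constants independent of $\Lambda$ yields a formula like that of Theorem \ref{main}(i), even at a single point $h$ as above. Orbital integrals of some other kind are not excluded. In affine type we have treated non-real $\delta(h)$ only on the Cartan subalgebra, which is where the characters are defined. We make no claim about the oscillatory integrals in which $\delta(h)$ is non-real and the loop $y$ is non-constant.
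\end{Rem}

\end{document}
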